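\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\mathbf p}
\newcommand{\rr}{\mathbf r}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Eigenvalues, eigenvectors and correlations of the $3D$ bosonic model
without translation invariance.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the free bosonic model of Bazhanov and Baxter on lattices where each
plane carries its own rapidity. For the $2+1$ evolution on a kagome torus we
obtain the characteristic polynomial of the linear evolution, separate the zero
modes, construct the vacuum and find the whole spectrum in the neutral sector.
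For an arbitrary tiling of space by rhombohedra, periodic or not, we construct
an orthonormal basis of rational functions which replaces the Fourier
transformation and maps the model onto a massive free field in the continuum.
It gives a local formula for the correlation functions, and proves that the
free energy is a sum of explicit contributions of the tiles, up to a boundary
term.
\end{abstract}

\section{Introduction}

A free field is solved by plane waves. In three Euclidean dimensions and for
unit mass, the waves with real momentum $k$ form a basis, the propagator has the
denominator $1+k^2$, the free energy is an integral of $\log(1+k^2)$, and the
modes of the evolution are the waves with $k^2=-1$. We show that these four
statements hold for the $3D$ bosonic model \cite{BB} on lattices with no
translation symmetry, provided the exponential is replaced by a suitable
rational function of $k$.

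The model is the Gaussian relative of Zamolodchikov's solution of the
tetrahedron equation \cite{Z}. Its bulk free energy on the homogeneous cubic
lattice was found in \cite{BB} by the method of \cite{B86}. Korepanov and
Sergeev \cite{KS} wrote it as an evolution on the kagome lattice, reduced the
linear evolution to a $6\times6$ problem by the Fourier transformation, and
recovered the free energy from the spectrum. Their solution has three
limitations.
\begin{itemize}
\item All $R$-operators must coincide.
\item The vacuum is postulated and the trace is formal. In fact there are zero
modes, and the trace over the whole space does not exist.
\item Correlation functions are not considered.
\end{itemize}

Here is what we know of the other work in this direction. Gaussian weights with
site dependent parameters appear in \cite{GPS}, where the local relations are
studied. The classical equations behind the model have soliton solutions
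\cite{S99,PS,S09a}, and our plane waves are of the kind that one gets from a
soliton of small amplitude. Korepin \cite{Kor} put Zamolodchikov's model on the
icosahedral tiling and calculated its bulk free energy in the spirit of Baxter's
$Z$-invariance \cite{B78}, so the additivity of the free energy is an expected
property. The recent paper \cite{BKMS} gives bulk free energies of related
homogeneous models, and \cite{S25,S26} deal with spectral equations for the
kagome evolution of a different model, that of $q$-oscillators. In two
dimensions, local formulas for the Green function and the determinant on
rhombic tilings are due to Kenyon \cite{Ken}; see also \cite{Mer,BMS,BTR}. We
take from there the idea of a discrete exponential. We know of no such formula
for the correlations of a three-dimensional model on a general tiling.

We remove the three limitations in the regime of \cite{B86,BB}, where the
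parameters of each $R$-operator are those of a real spherical triangle. In
section 2 the $R$-operator is written in a geometric form. In section 3 we
diagonalize the evolution on the $N\times N$ kagome torus with $3N$ independent
rapidities (Theorem 1). In section 4 we pass to arbitrary rhombohedral tilings,
and obtain the Fourier transformation (Theorem 2), the correlation functions
(Theorem 3) and the free energy (Theorem 4).

\section{Formulation}

The products $k\cdot k'$ and $k^2=k\cdot k$ are bilinear also for complex
vectors, and $[k]$ is the matrix of the map $k\times$. We often use
\begin{equation}\label{inv}
\det(1-[k])=1+k^2,\qquad (1-[k])^{-1}=\frac{1+kk^T+[k]}{1+k^2}.
\end{equation}

\subsection{The $R$-operator}

A \emph{tile} is a rhombohedron with unit edges $n_1,n_2,n_3$ and volume
$D=\det(n_1,n_2,n_3)>0$. It is dual to a vertex of the lattice of \cite{KS}.
Its faces have the area vectors $S_1=n_2\times n_3$, $S_2=n_3\times n_1$,
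$S_3=n_1\times n_2$. Put $w=(S_1+S_2+S_3)/D$. Then $n_j\cdot w=1$, so $w^2>1$,
and
\begin{equation}\label{dual}
\sum_j (n_j\cdot k)\,S_j=Dk\qquad\text{for all }k .
\end{equation}

Take three pairs of self-adjoint operators with $[a,a^+]=i$; as in \cite{KS},
the sign $+$ does not mean conjugation. Combine them into vectors lying in the
faces,
\begin{equation}
\p_1=a_xn_2+a_x^+n_3,\qquad \p_2=a_yn_1-a_y^+n_3,\qquad
\p_3=-a_zn_1-a_z^+n_2 .
\end{equation}
Then $[u\cdot\p_j,v\cdot\p_j]=iS_j\cdot(u\times v)$, or
\begin{equation}\label{weyl}
e^{i\eta\cdot\p_j}\,e^{i\eta'\cdot\p_j}
=e^{-\frac i2S_j\cdot(\eta\times\eta')}\,e^{i(\eta+\eta')\cdot\p_j}.
\end{equation}
With $\Xi=\p_1+\p_2+\p_3$ define the bounded operator
\begin{equation}\label{R}
R=\Big(\frac D{4\pi}\Big)^{3/2}\int_{\mathbb R^3}
e^{-D\eta^2/4}\,e^{i\eta\cdot\Xi}\,d^3\eta .
\end{equation}

Let us find its linear action; the identities below hold on Schwartz functions.
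For $W=e^{i\eta\cdot\Xi}$ one has $W\p_j=(\p_j-S_j\times\eta)W$ and
$\partial_\eta W=\frac i2(\Xi W+W\Xi)$. Let $Y$ be the integral (\ref{R}) with
$-\eta$ inserted. Then $R\p_j=\p_jR+S_j\times Y$, and integration by parts gives
\[
DY=-i(\Xi R+R\Xi)=-i(2\Xi R+Dw\times Y).
\]
Since $\det(1+i[w])=1-w^2\ne0$, it follows that $Y=\xi R$ with $\xi$ linear in
$\Xi$. So $R\p_j=\p_j'R$, where
\begin{equation}\label{tile}
\p_j'=\p_j+S_j\times\xi,\qquad D\xi=-i\sum_j(\p_j+\p_j') .
\end{equation}

This is the model of \cite{KS}. Indeed, put $\xi_j=n_j\cdot\xi$. By (\ref{tile})
the increments of $(a_x,a_x^+,a_y,a_y^+,a_z,a_z^+)$ are
$(-\xi_3,\xi_2,\xi_3,\xi_1,\xi_2,-\xi_1)$, and by (\ref{inv})
\begin{equation}\label{M}
\begin{pmatrix}\xi_1\\ \xi_2\\ \xi_3\end{pmatrix}
=M\begin{pmatrix}a_y-a_z\\ a_x-a_z^+\\ a_x^+-a_y^+\end{pmatrix},\qquad
M=\begin{pmatrix}0&-Q_3&P_2\\ P_3&0&-Q_1\\ -Q_2&P_1&0\end{pmatrix},
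\end{equation}
\[
P_j=\overline{Q}_j=\frac{2\,(w\cdot S_j-i(1-\cos\theta_j))}{D\,(w^2-1)},
\]
where $\theta_j$ is the angle between the two edges other than $n_j$. This is,
entry by entry, the matrix $r$ of \cite[section 4.1]{KS}. To match the
parameters, note that $M^{-1}$ is $iD/2$ times the inverse Gram matrix of the
$n_j$, minus $[e]/2$ with $e=(1,1,1)$. Hence $M-M^T=M[e]M^T=M^T[e]M$, that is,
\[
P_1+Q_1-P_1Q_1=Q_1Q_2+P_1P_3=P_1P_2+Q_1Q_3
\]
and its cyclic permutations. Define $p_2=P_1$, $p_3=Q_1$, $p_1=(1-Q_2)/P_1$,
$p_4=(1-P_2)/Q_1$. These relations become $P_3=1-p_3(1-p_1)$,
$Q_3=1-p_2(1-p_4)$ and $p_1(1-p_2)(1-p_4)=p_4(1-p_3)(1-p_1)$, which is the
parametrization used there.

\subsection{Plane waves}

Let tiles be glued face to face. For each edge direction fix one of its two unit
vectors $n$. For $k\in\mathbb C^3$ define a function on the vertices by
\begin{equation}
E_0=1,\qquad E_{v+n}=z_nE_v,\qquad z_n(k)=\frac{n\cdot k-i}{n\cdot k+i}.
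\end{equation}
Every face $f$ and every tile $c$ has a vertex $v$ from which its edges issue
along the fixed vectors. Put
\begin{equation}\label{F}
F_f=E_v\prod_{n\text{ edge of }f}(z_n-1),\qquad
F_c=E_v\prod_{n\text{ edge of }c}(z_n-1),
\end{equation}
with two and three factors respectively. If $f$ and $f+n$ are opposite faces of
$c$, then
\begin{equation}\label{FF}
F_{f+n}-F_f=F_c,\qquad F_{f+n}+F_f=i(n\cdot k)F_c .
\end{equation}
Substitute into (\ref{tile}) the values $F_f\,S_j\times\varepsilon$ on the
faces and $\xi=F_c\,\varepsilon$, with a constant vector $\varepsilon$. The
first equation holds identically. By (\ref{dual}) the second one becomes
\begin{equation}\label{shell}
\varepsilon=k\times\varepsilon .
\end{equation}
It has a nonzero solution, unique up to a factor, exactly when $k^2=-1$. Thus
the dispersion relation is the same for tiles of all shapes.

\section{$2+1$ evolution}

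Let $\alpha_j,\beta_l,\gamma_m$ be three $N$-periodic sequences of unit vectors,
the rapidities, such that
\begin{equation}\label{adm}
\det(\alpha_j,\beta_l,\gamma_m)>0\qquad\text{for all }j,l,m .
\end{equation}
By multilinearity the determinant is positive for any three vectors taken from
the convex hulls of the three families. The tile $c=(j,l,m)$ has the edges
$\alpha_j,\beta_l,\gamma_m$. Through it pass the three \emph{lines} $x(l,m)$,
$y(j,m)$, $z(j,l)$. Modulo $N$ there are $3N^2$ lines $L$, which are the sites
of the kagome torus. Each has an area vector $S_L$ and an operator $\p_L$. The
evolution through one period is
\begin{equation}
\UU=U_0U_1\cdots U_{N-1},\qquad
U_s=\prod_{j+l+m\equiv s\ (\mathrm{mod}\ N)}R_{jlm},
\end{equation}
where $j,l,m\in\mathbb Z_N$. For a homogeneous lattice it corresponds to the
$N$-th power of the one-step operator of \cite{KS}. We have
$\UU\p=(\rr\p)\,\UU$, where the $6N^2\times6N^2$ matrix $\rr$ is obtained by
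iterating (\ref{tile}). It is symplectic, because $\UU\neq0$ (see section 3.2).

We represent the $N^3$ tiles by the triples with $0\le j+l+m<N$, modulo
$(N,-N,0)$ and $(N,0,-N)$. Each line passes through $N$ of them, and
$c\prec c'$ means that $c$ comes first on their common line.

\subsection{Characteristic polynomial}

Put $(B\p)_c=\sum_{L\ni c}\p_L$ and $(C\xi)_L=\sum_{c\in L}S_L\times\xi_c$.
Equations (\ref{tile}) read $T\xi=-2iB\p$ and $\rr\p=\p+C\xi$, where
\[
(T\xi)_c=D_c\xi_c+i\sum_{L\ni c}S_L\times
\Big(\xi_c+2\sum_{c'\prec c}\xi_{c'}\Big).
\]
Here and below the inner sums run along $L$. The matrix $T$ is block triangular,
with $\det T=\prod_cD_c^3(1-w_c^2)$. For $\lambda\ne1$ introduce the
vector-valued operator
\begin{equation}\label{nabl}
(\nabla_\lambda u)_c=\frac1{D_c}\sum_{L\ni c}S_L
\Big(\sum_{c'\succ c}u_{c'}-\sum_{c'\prec c}u_{c'}
-\frac{\lambda+1}{\lambda-1}\sum_{c'\in L}u_{c'}\Big)
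\end{equation}
and $\curl_\lambda=\nabla_\lambda\times$. Then
$T+2iBC/(\lambda-1)=D\,(1-i\curl_\lambda)$. As $\rr=1-2iCT^{-1}B$, we get
\begin{equation}\label{det1}
\det(\lambda-\rr)=(\lambda-1)^{6N^2}\,
\frac{\det(1-i\curl_\lambda)}{\prod_c(1-w_c^2)} .
\end{equation}
Also, $\xi\mapsto C\xi/(\lambda-1)$ maps $\ker(1-i\curl_\lambda)$ bijectively
onto $\ker(\lambda-\rr)$.

Consider now the three equations
\begin{equation}\label{bethe}
\prod_{j=1}^N(n_j\cdot k-i)=\lambda\prod_{j=1}^N(n_j\cdot k+i),
\qquad n=\alpha,\ \beta,\ \gamma .
\end{equation}
For $\lambda\ne1$ they have no solutions at infinity, by (\ref{adm}). So they
have $N^3$ roots $k\in\mathbb C^3$, counted with multiplicity. Denote this list
by $\RR(\lambda)$. By Poisson's product formula for the resultant,
\begin{equation}
\PP(\lambda)=\prod_{k\in\RR(\lambda)}(1+k^2)
\end{equation}
is a rational function of $\lambda$.

Call a root \emph{regular} if $n\cdot k\ne\pm i$ for all rapidities. For a
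regular root the functions (\ref{F}) are well defined on our set of tiles, and
the value of $F$ on the last face of a line is $\lambda$ times its value $F_L$
on the first face. By (\ref{FF}), $\sum_{c\in L}F_c=(\lambda-1)F_L$, and the
bracket in (\ref{nabl}) for $u=F$ equals $-(F_f+F_{f+n})=-i(n\cdot k)F_c$. So
(\ref{dual}) gives
\begin{equation}\label{eig}
\nabla_\lambda F(k)=-ik\,F(k).
\end{equation}

We claim that for $|\lambda|=1$, $\lambda\ne1$, all the roots are real and
distinct. For real $k$ one has $z_n=\exp(-2i\operatorname{arccot}n\cdot k)$.
Consider
\[
\Theta:\mathbb R^3\to(0,2\pi N)^3,\qquad
\Theta(k)=\Big(2\sum_j\operatorname{arccot}n_j\cdot k\Big)_{n=\alpha,\beta,\gamma}.
\]
By the mean value theorem, $\Theta(k')-\Theta(k)$ is obtained from $k-k'$ by a
matrix whose rows are positive combinations of the $\alpha_j$, of the $\beta_l$
and of the $\gamma_m$. Its determinant is positive. So $\Theta$ is injective,
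and likewise it is a local diffeomorphism. Let $k\to\infty$ in a direction $u$.
The three convex hulls cannot all contain a vector orthogonal to $u$. So in one
family all $n_j\cdot u$ have the same strict sign, and the corresponding
component of $\Theta$ tends to $0$ or $2\pi N$. Hence $\Theta$ is proper, and
therefore onto. For $\lambda=e^{-i\vartheta}$, $0<\vartheta<2\pi$, equations
(\ref{bethe}) say that each component of $\Theta$ belongs to
$\vartheta+2\pi\{0,\dots,N-1\}$. This gives $N^3$ distinct real roots, as
claimed.

By (\ref{eig}) the corresponding $F(k)$ form a basis, in which
$1-i\curl_\lambda$ splits into the blocks $1-[k]$. Thus
\begin{equation}\label{det2}
\det(1-i\curl_\lambda)=\PP(\lambda)
\end{equation}
on the unit circle. Both sides are rational, so this holds for all
$\lambda\ne1$.

\subsection{Zero modes and the vacuum}

Let $V$ be the real span of the components of all $\Xi_c$. It is spanned by
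\[
a_y(j,m)-a_z(j,l),\qquad a_x(l,m)-a_z^+(j,l),\qquad a_x^+(l,m)-a_y^+(j,m).
\]
If all these differences vanish, the three common values depend only on $j$,
only on $l$ and only on $m$ respectively. So $V$ has codimension $3N$, and the
linear operators commuting with $V$ are spanned by the $3N$ charges
\[
\sum_ma_y^+(j,m)+\sum_la_z^+(j,l),\quad
\sum_ma_x^+(l,m)-\sum_ja_z(j,l),\quad
\sum_la_x(l,m)+\sum_ja_y(j,m).
\]
The commutator of two charges depends only on their families. It is zero within
a family and $\pm i$ otherwise, so the matrix of commutators has rank 2. Hence
the centre $V_0$ of $V$ has dimension $3N-2$, and
\begin{equation}
\dim V/V_0=2g,\qquad g=3N^2-3N+1 .
\end{equation}
(This $g$ is the familiar genus of the kagome spectral curve \cite{S09b}.)

For a linear operator $e$ write $\UU e=e'\UU$. The map $e\mapsto e'$ is the
transpose of $\rr$. It fixes $V_0$, and $e'-e$ lies in the complexification of
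$V$. This accounts for $6N-2$ eigenvalues equal to 1. The remaining ones are the
eigenvalues on $V/V_0$.

The operator $\UU$ is an integral of Weyl operators $e^{iv}$, $v\in V$. It
commutes with all the charges, so it is not compact. We consider it in the
\emph{neutral sector}, that is, in the irreducible representation
$L^2(\mathbb R^g)$ of these Weyl operators in which $V_0$ acts by zero. There
it is an integral over $V/V_0$ with a decaying Gaussian density, so its kernel
is
\[
\const\cdot\exp\big(-\tfrac12x^TA_{11}x-x^TA_{12}y-\tfrac12y^TA_{22}y\big),
\qquad \operatorname{Re}A\ge\delta_0>0,
\]
with a nonzero constant. In particular $\UU$ is of trace class. (Such operators
form Howe's oscillator semigroup \cite{Howe}.)

It takes $\exp(-\frac12y^THy)$, $\operatorname{Re}H\ge0$, to a nonzero multiple
of the Gaussian with the matrix $H'=A_{11}-A_{12}(A_{22}+H)^{-1}A_{12}^T$. This
is a Schur complement, so $\operatorname{Re}H'\ge\delta_0$, and $H'$ is bounded
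uniformly in $H$. Brouwer's theorem gives a fixed point. So there is a Gaussian
vacuum $\Omega$ with $\UU\Omega=\mu\Omega$, $\mu\ne0$.

The linear operators annihilating $\Omega$ form a Lagrangian subspace
$\mathcal N$ of the complexified $V/V_0$. It is invariant, because
$\UU e\Omega=\mu e'\Omega$. Let $\lambda_1,\dots,\lambda_g$ be the eigenvalues
of $e\mapsto e'$ on the quotient by $\mathcal N$. Those on $\mathcal N$ are then
$\lambda_a^{-1}$. The operator $\UU$ preserves the space of polynomials of
degree $\le n$ times $\Omega$. Modulo lower degrees it acts there as $\mu$ times
the $n$-th symmetric power of the quotient map. So it has the eigenvalues
$\mu\prod_a\lambda_a^{n_a}$, and compactness forces $|\lambda_a|<1$. Polynomials
times $\Omega$ are dense. Applying the Riesz projections to them we see that
there is no other nonzero spectrum and that the multiplicities are exact.

It remains to find $\mu$. Let $\Pi$ be the parity operator. By Lidskii's
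theorem, $\Tr\Pi\,\UU=\mu\prod_a(1+\lambda_a)^{-1}$. On the other hand,
$2^g\Tr\Pi\,\UU$ is the Weyl symbol of $\UU$ at the origin. To get it, multiply
the exponentials along each line by (\ref{weyl}) and replace the resulting Weyl
operator by 1. With $(u,u')=\sum_cD_c\,\bar u_c\cdot u'_c$ this gives
\begin{equation}\label{symbol}
\int\exp\Big(-\frac14\big(\eta,(1-i\curl_{-1})\eta\big)\Big)
\prod_c\Big(\frac{D_c}{4\pi}\Big)^{3/2}d^3\eta_c=\PP(-1)^{-1/2}>0 .
\end{equation}
By (\ref{det1}) and (\ref{det2}),
\[
\PP(-1)=2^{-2g}\prod_c(1-w_c^2)\prod_a\frac{(1+\lambda_a)^2}{\lambda_a}.
\]
Hence $\mu^2=\prod_a\lambda_a/\prod_c(1-w_c^2)$. Finally, $\PP$ is real on the
unit circle and its zeros are symmetric under $\lambda\mapsto1/\lambda$. So the
list of the $\lambda_a$ is closed under conjugation, $\prod_a(1+\lambda_a)>0$,
and $\mu>0$. We have proved

\begin{theorem}
For all rapidities satisfying (\ref{adm}),
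\begin{equation}\label{char}
\det(\lambda-\rr)=\frac{(\lambda-1)^{6N^2}}{\prod_c(1-w_c^2)}
\prod_{k\in\RR(\lambda)}(1+k^2).
\end{equation}
The eigenvalue 1 has multiplicity $6N-2$. The others form $g$ pairs
$\lambda_a^{\pm1}$ with $0<|\lambda_a|<1$; they are the values $\lambda\ne1$ for
which (\ref{bethe}) has a root with $k^2=-1$. In the neutral sector $\UU$ is of
trace class, and its nonzero eigenvalues, with algebraic multiplicities, are
\begin{equation}\label{spec}
\mu\,\lambda_1^{n_1}\cdots\lambda_g^{n_g},\quad n_a\ge0,\qquad
\mu=\prod_a|\lambda_a|^{1/2}\prod_c(w_c^2-1)^{-1/2}.
\end{equation}
In particular, $\Tr\,\UU^M=\mu^M\prod_a(1-\lambda_a^M)^{-1}$.
\end{theorem}

\subsection{Eigenvectors}

Let $k\in\RR(\lambda)$ be regular, $k^2=-1$, and let $\varepsilon$ solve
(\ref{shell}). By section 2.2, $y_L=F_L\,S_L\times\varepsilon$ satisfies
$\rr y=\lambda y$. The operator
\begin{equation}\label{omega}
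\omega(k)=\sum_LF_L(k)\;\varepsilon\cdot\p_L
\end{equation}
obeys $[\omega,\p_L]=iy_L$. As $\rr$ preserves commutators,
$\UU\omega=\lambda^{-1}\omega\,\UU$. Thus $\omega(k)$ annihilates $\Omega$ if
$|\lambda|<1$ and is a creation operator if $|\lambda|>1$. Products of creation
operators applied to $\Omega$ are eigenvectors of $\UU$.

If all roots in $\RR(\lambda)$ are simple and regular, the $F(k)$ form a basis
by (\ref{eig}). Then the plane waves span the eigenspace of $\rr$. For generic
rapidities this is the case at every eigenvalue $\lambda\ne1$. Indeed, multiply
the Jacobian of (\ref{bethe}) by $\prod_n(1+(n\cdot k)^2)$, and take the product
over $k\in\RR(\lambda)$ and over the $2g$ eigenvalues. The result is a real
analytic function of the rapidities. The domain (\ref{adm}) is connected, since
each family can be contracted to one of its members. The function is nonzero for
a homogeneous lattice, where $z_\alpha,z_\beta,z_\gamma$ are just arbitrary
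$N$-th roots of $\lambda$. So it vanishes only on a proper analytic subset.

\section{Arbitrary rhombohedral lattice}

Consider any face-to-face tiling of $\mathbb R^3$ by rhombohedra with unit
edges and volumes $D_c\ge\delta>0$. One example is the icosahedral tiling
\cite{KN}. Another is the cubic lattice with any three sequences of rapidities
whose determinants (\ref{adm}) are at least $\delta$; by multilinearity its
natural piecewise linear map to $\mathbb R^3$ is bi-Lipschitz, so it is a
tiling. Constants below depend only on $\delta$, unless they refer to a given
test function.

A line $L$ is a two-sided chain of tiles glued along parallel faces. Orient it,
and let $S_L$ be the area vector of these faces pointing forward. Each step
advances by at least $\delta$ in this direction. For $c\in L$ put
$\sigma_{cL}=\operatorname{sign}(n\cdot S_L)$, where $n$ is the fixed vector of
the edge of $c$ transversal to the faces. Attach an oscillator $\p_L$ to each
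line, and attach to the tile $c$ the operator (\ref{R}) with
$\Xi=\sum_{L\ni c}\sigma_{cL}\p_L$. So every tile carries the $R$-operator of
section 2, up to the reflection $\p\mapsto-\p$ of some lines. On the cubic
lattice all the signs are $+$.

For a finite set $\Gamma$ of tiles, close each line as in (\ref{symbol}), by
taking the Weyl symbol at the origin. This is the antiperiodic boundary
condition. By (\ref{weyl}) the partition function is
\begin{equation}\label{Z}
Z_\Gamma=\int e^{-\frac14(\eta,(1-i\curl_\Gamma)\eta)}
\prod_{c\in\Gamma}\Big(\frac{D_c}{4\pi}\Big)^{3/2}d^3\eta_c
=\det(1-i\curl_\Gamma)^{-1/2}.
\end{equation}
Here $\curl_\Gamma$ is the restriction to $\Gamma$ of the symmetric matrix
$\curl=\nabla\times$, and
\begin{equation}\label{nabla}
(\nabla u)_c=\frac1{D_c}\sum_{L\ni c}\sigma_{cL}S_L
\Big(\sum_{c'\succ c}\sigma_{c'L}u_{c'}-\sum_{c'\prec c}\sigma_{c'L}u_{c'}\Big).
\end{equation}
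The logarithm of the determinant is the sum of the principal logarithms of the
eigenvalues. Averages $\langle\cdots\rangle_\Gamma$ refer to the integral
(\ref{Z}), normalized by $Z_\Gamma$. By section 2.1, inserting $\eta_c$ means
replacing $R$ by $(i/D)(\Xi R+R\Xi)$ in the tile $c$.

\subsection{Fourier transformation}

\paragraph{Rescaling.}
Put the origin at a vertex. For each fixed edge vector $n$ let $x_n$ be the
continuous function, affine on the tiles, which vanishes at the origin, grows by
1 along the edges $n$ and is constant along the other edges. It exists because
$\mathbb R^3$ is simply connected. Then $y=\sum_nx_n(y)\,n$,
$E_v=\prod_nz_n^{x_n(v)}$ and $\sum_n|x_n(y)|\le\const\,|y|$.

For any numbers $0<\rho_-\le\rho_n\le\rho_+$ the map
\begin{equation}\label{Phi}
\Phi_\rho(y)=\sum_n\rho_n\,x_n(y)\,n
\end{equation}
is a bi-Lipschitz homeomorphism of $\mathbb R^3$, with constants depending only
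on $\delta$ and $\rho_\pm$. Indeed, the tiles at a vertex span a complete fan of
simplicial cones. Up to a translation, $\Phi_\rho$ rescales its rays and maps
each cone linearly onto itself. So $\Phi_\rho$ is injective and open on the open
star of every vertex, and these stars cover the space. The linear parts of
$\Phi_\rho$ and their inverses are uniformly bounded. Hence all straight
segments can be lifted, $\Phi_\rho$ is a covering and so a homeomorphism, and
the local Lipschitz bounds add up along segments.

\paragraph{Orthogonality.}
Let $k$ be real and $[dk]=d^3k/(4\pi)^3$. Since
$|z_n-1|^2=4/(1+(n\cdot k)^2)$, the measure $D_c|F_c|^2[dk]$ is a probability
measure. Under it the three numbers $t=n\cdot k$, for the edges $n$ of $c$, are
independent standard Cauchy variables. Denote its mean by $\mathbb E_c$.

Let $c\ne c'$. Let $d_n$ be the value of $x_n$ at the centre of $c$ minus its
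value at the centre of $c'$. Let $e_n\in\{0,1,2\}$ count how many of the two
tiles have an edge $n$. Then $d_n-e_n/2$ is an integer, and
\begin{equation}\label{prod}
F_c\overline{F}_{c'}=\const\prod_n
(n\cdot k-i)^{d_n-e_n/2}\,(n\cdot k+i)^{-d_n-e_n/2}.
\end{equation}
If $d_n\ne0$, then $|d_n|\ge e_n/2$. Call $n$ \emph{common} if $d_n=0$ and
$e_n=2$. The other factors with $d_n=0$ are equal to 1.

The convex set of the vectors
\[
\sum_{d_n\ne0}\rho_nd_n\,n+\sum_{n\text{ common}}s_n\,n,
\qquad\rho_n>0,\quad s_n\in\mathbb R,
\]
does not contain zero. Otherwise rescale the relation so that $|s_n|<\frac12$,
and put all other $\rho_n=1$. Then $\Phi_\rho$ takes the centre of $c'$ and the
centre of $c$ shifted by $\sum s_nn$ to the same point, which is impossible.
(For finite zonotopal tilings such separation properties are known, see
\cite{GP}.) Hence there is $u\ne0$ with $d_n\,n\cdot u\ge0$ for all $n$, and
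$n\cdot u=0$ for the common $n$.

On a line $k+su$ the function (\ref{prod}) has no poles for
$\operatorname{Im}s\ge0$. It is $O(s^{-2})$, because each of the two tiles has
an edge not orthogonal to $u$. So its integral over $s$ is zero, and by Fubini's
theorem $\int F_c\overline{F}_{c'}[dk]=0$.

\paragraph{Completeness.}
Let $\ell^2$ be the space of functions on the tiles with the scalar product
$(u,u')$, and define
\begin{equation}
\FF:L^2([dk])\to\ell^2,\qquad(\FF\psi)_c=\int F_c(k)\,\psi(k)\,[dk].
\end{equation}
By orthogonality, $\FF^*\FF$ is the projection onto the closed span of the
$\overline F_c$. From (\ref{FF}) and (\ref{dual}) we get, for real $k,k'$, the
conservation law
\begin{equation}\label{cons}
\frac i2\,D_c\,(k-k')\,F_c(k)\overline{F_c(k')}
=\sum_{f\subset\partial c}S_f^{\rm out}\,F_f(k)\overline{F_f(k')},
\end{equation}
where $S_f^{\rm out}$ is the outward area vector.

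Let $\psi,\psi'\in L^2$ have compact supports. As
$F_f=\frac12(i\,n\cdot k\pm1)F_c$, Bessel's inequality shows that the numbers
$\int F_f\psi\,[dk]$ are square summable over the faces. Integrate (\ref{cons})
against $\psi(k)\overline{\psi'(k')}$ and sum over $c$. The sum on the right
converges absolutely, and each face enters twice with opposite signs. Thus
$(\FF\psi',\FF k\psi)=(\FF k\psi',\FF\psi)$.

By iteration the same holds with $k$ replaced by any real polynomial in $k$. By
uniform approximation on compact sets, $\FF^*\FF$ commutes with multiplication
by every bounded continuous function. So it is the multiplication by the
indicator of a set. It fixes $\overline F_c$, which has no real zeros. Hence
$\FF^*\FF=1$.

\paragraph{Action of $\nabla$.}
For a function $\varphi$ on the vertices let $\varphi_f$ be its mixed second
difference on the face $f$, and $(\Delta\varphi)_c$ its mixed third difference
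on the tile $c$, both taken along the fixed vectors. If $\varphi$ has finite
support, the sums in (\ref{nabla}) telescope:
\begin{equation}\label{local}
(\nabla\Delta\varphi)_c=-\frac1{D_c}\sum_{L\ni c}\sigma_{cL}S_L\,
(\varphi_f+\varphi_{f+n}),
\end{equation}
where $f$ and $f+n$ are the faces of $c$ crossed by $L$. Both $\Delta$ and the
right hand side of (\ref{local}) are local operators, bounded on square summable
$\varphi$.

For $\psi\in C_c^\infty$ put $\varphi_v=\int E_v\psi\,[dk]$. The gradient in $k$
of the phase of $E_v$ is $\Phi_\rho(v)$ with $\rho_n=2/(1+(n\cdot k)^2)$. On the
support of $\psi$ it is at least $\const\,|v|$ in length, while all derivatives
of the phase are $O(|v|)$. Repeated integration by parts shows that $\varphi_v$
decays faster than any power of $|v|$. Now $\Delta\varphi=\FF\psi$, and by
(\ref{FF}) and (\ref{dual}) the right hand side of (\ref{local}) is
$\FF(-ik\psi)$. So the truncations $\varphi^{(m)}$ of $\varphi$ to balls of
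radius $m$ satisfy
\begin{equation}\label{core}
\Delta\varphi^{(m)}\to\FF\psi,\qquad
\nabla\Delta\varphi^{(m)}\to\FF(-ik\psi)\qquad\text{in }\ell^2 .
\end{equation}
Finally, let $u=\Delta\tilde\varphi$ with $\tilde\varphi$ of finite support. The
matrix $D_c\nabla_{cc'}$ is antisymmetric, so
$(\nabla u,\Delta\varphi^{(m)})=-(u,\nabla\Delta\varphi^{(m)})$. In the limit
$(\nabla u,\FF\psi)=(u,\FF(ik\psi))$ for all test functions $\psi$. We arrive at

\begin{theorem}
For every tiling the functions $D_c^{1/2}F_c$ form an orthonormal basis of
$L^2(\mathbb R^3,[dk])$, so $\FF$ is unitary. If $u=\Delta\varphi$ and $\varphi$
has finite support, then $\FF^*\nabla u=-ik\,\FF^*u$.
\end{theorem}

The one-dimensional prototype of this basis is the Takenaka--Malmquist system
\cite{Tak}. The theorem turns $1-i\curl$ into $1-[k]$, which is the Euclidean
kinetic operator of the self-dual massive vector field \cite{TPN}.

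\subsection{Correlation functions}

Put $K_\Gamma=1-i\curl_\Gamma$ and let $P_\Gamma$ be the restriction to
$\Gamma$. Then $\|K_\Gamma^{-1}\|\le1$. Take a vector-valued
$\psi\in C_c^\infty$, the functions $u^{(m)}=\Delta\varphi^{(m)}$ of
(\ref{core}), and $v=\FF((1-[k])\psi)$. By (\ref{local}), $(1-i\curl)u^{(m)}$
has finite support and equals $K_\Gamma u^{(m)}$ for all large $\Gamma$. For
such $\Gamma$,
\[
\|K_\Gamma^{-1}P_\Gamma v-\FF\psi\|\le
\|v-(1-i\curl)u^{(m)}\|+\|u^{(m)}-\FF\psi\| .
\]
The right hand side tends to zero as $m\to\infty$. The vectors $v$ are dense, so
$K_\Gamma^{-1}P_\Gamma$ converges strongly to $\FF(1-[k])^{-1}\FF^*$. Since
$\langle\eta_c\eta_{c'}^T\rangle_\Gamma=2(K_\Gamma^{-1})_{cc'}/D_{c'}$, this
gives

\begin{theorem}
For every tiling and every sequence of finite sets $\Gamma$ exhausting it,
\begin{equation}\label{green}
\lim_\Gamma\,\langle\eta_c\,\eta_{c'}^T\rangle_\Gamma
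=2\int_{\mathbb R^3}F_c(k)\overline{F_{c'}(k)}\;
\frac{1+kk^T+[k]}{1+k^2}\;\frac{d^3k}{(4\pi)^3}.
\end{equation}
\end{theorem}

Higher correlations follow by Wick's rule. The formula is local in Kenyon's
sense. By (\ref{prod}), it depends only on the edges of the two tiles and of any
one path joining them, and not on the rest of the tiling.

\subsection{Free energy}

Let $\partial\Gamma$ be the set of tiles of $\Gamma$ which touch a tile outside
$\Gamma$. Call a vertex interior if all its tiles belong to $\Gamma$. The solid
angles of a tile add up to $4\pi$, so there are at least
$|\Gamma|-8|\partial\Gamma|$ interior vertices.

The map $\Delta$ is injective on functions of finite support. Indeed, if
$\Delta\varphi=0$, then $\varphi_f$ is constant along each line, hence zero.
Then the first differences of $\varphi$ agree on opposite edges of every face.
Moving an edge to infinity along a line we see that they vanish.

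So the vector-valued $\Delta\varphi$, with $\varphi$ supported at the interior
vertices, form a subspace of codimension at most $24|\partial\Gamma|$ among the
vector-valued functions on $\Gamma$. On it $\curl_\Gamma=\curl$ by
(\ref{local}). By Theorem 2, for $\tau\ge1$ the operators
\[
(\tau-i\curl_\Gamma)^{-1}\qquad\text{and}\qquad
P_\Gamma\FF(\tau-[k])^{-1}\FF^*P_\Gamma
\]
agree on the image of this subspace under $\tau-i\curl_\Gamma$. Both have norm
at most $1/\tau$. Comparing their traces we get
\begin{equation}\label{res}
\Big|\Tr(\tau-i\curl_\Gamma)^{-1}-\sum_{c\in\Gamma}\mathbb E_c
\Big(\frac1\tau+\frac{2\tau}{\tau^2+k^2}\Big)\Big|
\le\frac{48|\partial\Gamma|}\tau .
\end{equation}
Integration from $1$ to $\tau_*$ gives
\[
\Tr\log K_\Gamma-\Tr\log\Big(1-\frac{i\curl_\Gamma}{\tau_*}\Big)
=\sum_{c\in\Gamma}\mathbb E_c\Big(\log(1+k^2)
-\log\Big(1+\frac{k^2}{\tau_*^2}\Big)\Big)+O(|\partial\Gamma|\log\tau_*).
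\]
Take $\tau_*=|\Gamma|^2$. The second term on the left is $O(1)$, because
$\|\curl_\Gamma\|\le\const\,|\Gamma|$. Next, $k^2$ is at most a constant times
the sum of the three $t^2$, and for a Cauchy variable the mean of
$\log(1+s^2t^2)$ is $2\log(1+s)$. So
$\mathbb E_c\log(1+k^2/\tau_*^2)\le\const/\tau_*$. This proves

\begin{theorem}
For every tiling and every finite $\Gamma$ with $|\Gamma|\ge2$,
\begin{equation}\label{free}
\log Z_\Gamma=-\frac12\sum_{c\in\Gamma}J_c+O(|\partial\Gamma|\log|\Gamma|),
\qquad J_c=\mathbb E_c\log(1+k^2),
\end{equation}
with a constant depending only on $\delta$.
\end{theorem}

The same sum governs the vacuum eigenvalue of section 3. If all $D_c\ge\delta$
and $N\ge2$, then
\begin{equation}\label{mu}
\log\mu=-\frac12\sum_cJ_c+O(N^2\log N).
\end{equation}
Indeed, Jensen's formula with (\ref{char}) and (\ref{spec}) gives
$\log\mu=-\frac1{4\pi}\int_0^{2\pi}\log\PP(e^{i\vartheta})\,d\vartheta$. For
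$\lambda=e^{i\vartheta}$ the matrices $\curl_\lambda$ and $\curl_{-1}$ are
Hermitian, have norms $O(N(1+|\cot\frac\vartheta2|))$, and differ by a matrix of
rank at most $6N^2$. By interlacing of the eigenvalues,
\[
\log\PP(e^{i\vartheta})-\log\PP(-1)
=O\big(N^2\log(N(2+|\cot\tfrac\vartheta2|))\big).
\]
The argument leading to (\ref{det2}) applies equally to the box
$\Gamma=\{0,\dots,N-1\}^3$, and gives the exact value
$Z_\Gamma=\PP(-1)^{-1/2}$. Now use (\ref{free}).

\subsection{Contribution of one tile}

On a homogeneous lattice $J-\log(w^2-1)$ is the real part of the triple integral
of $\log\chi$ in \cite{KS}. So its value is known \cite{BB,KS}. As the
calculation is omitted in \cite{KS}, we give one.

For $y=\sum y_jn_j$ put $h(y)=\sum|y_j|$. Then
$\mathbb E\cos(k\cdot y)=e^{-h(y)}$. The identity
$\log(1+k^2)=\int_0^\infty(1-e^{-sk^2})e^{-s}ds/s$, with $e^{-sk^2}$ written as
the Fourier transform of the heat kernel, gives
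\[
\log(1+k^2)=\int(1-\cos k\cdot y)\,\frac{(1+|y|)e^{-|y|}}{2\pi|y|^3}\,d^3y .
\]
After averaging and radial integration,
\begin{equation}\label{sphere}
J=\frac1{2\pi}\int_{|y|=1}\Big(\log(1+h)+\frac h{1+h}\Big)dy .
\end{equation}

The points $\pm n_j$ cut the sphere into four antipodal pairs of triangles
$\pm T_r$, $r=0,\dots,3$. Let their areas be $2b_r$, so that $\sum b_r=\pi$. On
$T_r$ one has $h=w_r\cdot y$, and $\kappa_r=(w_r^2-1)^{1/2}$ is the tangent of
the circumradius. For $q\ne r$ one side of $T_r$ borders on $\pm T_q$. Let
$\theta_{rq}$ be its length and $\nu_{rq}$ the outward unit normal of its plane.
The classical formula for the circumradius of a spherical triangle reads
\begin{equation}\label{trig}
\tan\frac{\theta_{rq}}2=\kappa_r\sin b_q,\qquad
-\nu_{rq}\cdot w_r=\kappa_r\cos b_q .
\end{equation}
Since $\theta_{rq}=\theta_{qr}$ and $\theta_{01}+\theta_{23}=\pi$, it follows
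that $\kappa_r=\sin b_r\,\big(\prod_q\sin b_q\big)^{-1/2}$. The integral of
$1/(1+h)$ along a side of length $\theta$ is
\[
\ell(\theta)=-2\cot\frac\theta2\,\log\cos\frac\theta2 .
\]

Put $A_r=\int_{T_r}(1+h)^{-2}dy$ and $\ell_{rq}=\ell(\theta_{rq})$. Apply
Stokes' theorem on $T_r$ to the tangential gradient of $1/(1+h)$ and to the
Laplacian of $\log(1+h)$. This gives
\[
\int_{T_r}\frac{(2+h)\,y}{(1+h)^2}\,dy=-A_rw_r-\sum_q\ell_{rq}\nu_{rq},
\qquad
-\kappa_r^2A_r=2b_r+\sum_q\ell_{rq}\,\nu_{rq}\cdot w_r .
\]
Now vary the tile. As $h$ is continuous, the motion of the sides does not
contribute to (\ref{sphere}), and
\[
\pi\,dJ=\sum_r\Big(2b_r\,d\log\kappa_r+\sum_q\ell_{rq}\,\nu_{rq}\cdot
(w_r\,d\log\kappa_r-dw_r)\Big).
\]
Here $\nu\cdot dw$ may be replaced by $d(\nu\cdot w)$. Indeed, the terms
$d\nu\cdot w$ cancel between the two triangles at each side, because their
normals are opposite and their $w$ have the same projection on the plane of the
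side. By (\ref{trig}) the term with $\ell_{rq}$ then equals
$2\log\cos(\theta_{rq}/2)\,db_q$.

Put $s_r=\log\sin b_r$. Pairing the complementary sides and using
$\sum db_r=0$, we find that these terms add up to
\[
-2\sum_{q=1}^3\log\tan\frac{\theta_{0q}}2\;d(b_0+b_q)=-2\sum_rs_r\,db_r .
\]
So $dJ=\frac2\pi\sum_r(b_r\,ds_r-s_r\,db_r)-\sum_rds_r$, and
\begin{equation}\label{J}
J=2\log2+\sum_{r=0}^3\Big(\Big(\frac{2b_r}\pi-1\Big)\log(2\sin b_r)
-\frac4\pi\int_0^{b_r}\log(2\sin x)\,dx\Big).
\end{equation}
To check the constant of integration let $b_1=b_2=b_3=\epsilon\to0$. The edges
tend to three coplanar vectors at $120^\circ$, and $D\sim3\epsilon/2$. Then
$J+\log D^2=\mathbb E\log(D^2+|\sum t_jS_j|^2)$ tends to
$\mathbb E\log\frac34(t_1+t_2+t_3)^2=\log\frac{27}4$. (The logarithm is
uniformly integrable, since the component of $\sum t_jS_j$ normal to the limit
plane is a Cauchy variable with scale bounded below.) Formula (\ref{J}) has the
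same limit.

For example, the two tiles of the icosahedral tiling have
$b=\frac\pi{10}(1,3,3,3)$ and $b=\frac\pi{10}(7,1,1,1)$. Its free energy is
given by (\ref{free}) and (\ref{J}) with these two values.

\section{Summary}

The $3D$ bosonic model does not need translation invariance to be diagonalized.
On any rhombohedral lattice it is a massive free field in $\mathbb R^3$, written
in the basis (\ref{F}), and the lattice enters only through the choice of this
basis. On the kagome torus the momentum is quantized by (\ref{bethe}), and the
mass shell $k^2=-1$ selects the $g$ oscillators of the spectrum (\ref{spec}). On
an infinite tiling the same functions give the correlations (\ref{green}) and
the free energy (\ref{free}).

Identity (\ref{char}) is rational in the rapidities, so it remains true for
complex ones wherever it makes sense. The statements about the vacuum and the
infinite lattice are proved here only for real rapidities, and the spectrum of
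$\UU$ only in the neutral sector.

\end{document}
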